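\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sT}{\mathsf T}
\newcommand{\NT}{\mathsf{NT}}
\newcommand{\bN}{\mathbf N}
\newcommand{\balpha}{\bm\alpha}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bdelta}{\bm\delta}
\newcommand{\jmin}{j_\ast}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{question}{Question}

\begin{document}
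\title[Partitions with a growing number of constraints]{Maximum entropy and integer partitions\\ with a growing number of constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinley, Michelen and Perkins gave an asymptotic formula for the number of partitions, with parts of scale $\sqrt n$, whose $j$th power sums are prescribed for $j$ in a fixed set $J$. We let $J$ grow with $n$. Under a uniform version of their hypothesis, the formula holds whenever $d=\max J$ satisfies $4^d=o(\sqrt n)$, and for $J=\{0,\dots,d\}$ this condition is also necessary. For $J=\{1,\dots,d\}$ the exact condition is $4^d=o(n)$. We prove a corrected formula, containing a singular series indexed by quasi-polynomials, for all $J$ with $d\le c\log^2n$. If $J\supseteq\{1,\dots,d\}$ and $d\ge C\log^2 n$, we show that the count is zero.
\end{abstract}

\maketitle

\section{Introduction}

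Let $p(n)$ be the number of ways of writing $n$ as the sum of a multiset $\lambda$ of positive integers, called parts. Hardy and Ramanujan \cite{HR} proved that
\[
p(n)\sim \frac{1}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}} .
\]
Wright \cite{Wright} found the analogous formula when the sum of the $k$th powers of the parts is given, and Szekeres \cite{Szekeres} when both the sum and the number of parts are given. McKinley, Michelen and Perkins \cite{MMP} treated the general problem in which $\sum_{x\in\lambda}x^j$ is prescribed for all $j$ in a finite set $J$. Like Barvinok and Hartigan \cite{BH}, they express the count through a distribution of maximum entropy and then apply a local central limit theorem.

In \cite{MMP} the set $J$ is fixed. Here we ask how many constraints the formula can bear. There are about $\sqrt n$ independent multiplicities in the problem, so one might expect the answer to be a power of $n$. In fact it is logarithmic, for the following reason. Take $J=\{0,\dots,d\}$. The binomial expansion of $(1-2)^x$ gives
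\begin{equation}\label{eqParity}
\sum_{x\in\lambda}(-1)^x\equiv\sum_{j=0}^d(-2)^j\sum_{x\in\lambda}\binom xj \pmod{2^{d+1}} .
\end{equation}
The right side is determined by the prescribed power sums. The left side, the number of even parts minus the number of odd parts, is typically of order $n^{1/4}$. Once $2^d$ reaches this order, some residues of the right side are more likely than others, and the Gaussian approximation does not see this. We prove that nothing goes wrong earlier, and we find the formula that holds afterwards.

Congruences of this type are known to matter for systems of power sums. Solvability modulo powers of $2$ is the reason that about $2^d$ summands are needed in the Hilbert--Kamke problem (Arkhipov \cite{Arkhipov}, Mit'kin \cite{Mitkin}). Boyd \cite{Boyd} used roots of unity of prime order in a similar way to bound the order of vanishing at $1$ of polynomials with coefficients $\pm1$, and Freiman and Litsyn \cite{FL} counted such polynomials when the order is fixed. We know of no earlier asymptotic formula for partitions with a growing number of prescribed power sums.

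Our proof enlarges the list of statistics, from sums of polynomials over the parts to sums of certain quasi-polynomials. The enlarged list satisfies a local central limit theorem with no further arithmetic correction, and we then sum out the statistics that were not prescribed. The minor arcs are handled in \cite{MMP} by an equidistribution theorem of Green and Tao \cite{GT}, whose constants depend on the degree. We use instead an elementary inverse theorem that loses only a power of the degree (Lemma~\ref{lemInverse}). Its first two steps adapt an argument of Konyagin \cite{Konyagin}, which also appears in work on random polynomials \cite{BV,VX}.

\subsection{Main results}

We largely keep the notation of \cite{MMP}. Let $J$ be a finite set of non-negative integers, with $\jmin=\min J$ and $d=\max J\ge1$. A partition $\lambda$ has \emph{profile} $\bN=(N_j)_{j\in J}$ if $\sum_{x\in\lambda}x^j=N_j$ for all $j\in J$. Let $\cP(\bN)$ be the set of such partitions and $p(\bN)$ its size. For $\balpha\in\R_+^J$ put
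\[
\bN(\balpha,n)=\big(\lfloor\alpha_jn^{(j+1)/2}\rfloor\big)_{j\in J},\qquad \tilde p_n(\balpha)=p(\bN(\balpha,n)).
\]

Let $V$ be the real span of the monomials $x^j$, $j\in J$, and let $\cA_J$ be the lattice of integer-valued polynomials in $V$. Its quotient by the polynomials with integer coefficients is a finite group $\QQ_J$. We regard a profile as the linear functional on $V$ with $\bN(x^j)=N_j$, and write $\NT$ for the set of functionals that are integral on $\cA_J$. Clearly $p(\bN)=0$ unless $\bN\in\NT$. The vector $\balpha$ is \emph{$n$-feasible} if $\bN(\balpha,n)\in\NT$.

Since $J$ and $\balpha$ will vary with $n$, we need a quantitative form of the hypothesis of \cite{MMP}. For $\kappa\ge1$ we call $\balpha$ \emph{$\kappa$-regular} if it satisfies the following.

\begin{assumption}\label{A1}
There is a polynomial $P(x)=\sum_{j\in J}\beta_jx^j$, of degree $r\ge1$, such that
\[
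\kappa^{-1}\le\frac{P(x)}{\max\{x^{\jmin},x^r\}}\le\kappa\quad(x>0),\qquad
\alpha_j=\int_0^\infty\frac{x^j}{e^{P(x)}-1}\,dx\quad(j\in J).
\]
\end{assumption}

Every $\balpha$ allowed in \cite{MMP} is $\kappa$-regular for some $\kappa$, with $r=d$. Put $f^*=1/(e^P-1)$ and $w=f^*(1+f^*)$, and define
\begin{gather*}
M(\balpha)=\balpha\cdot\bbeta-\int_0^\infty\log(1-e^{-P})\,dx,\qquad
\Sigma=\Big(\int_0^\infty x^{i+j}w\,dx\Big)_{i,j\in J},\\
b(J)=\frac{\jmin+|J|}4+\frac12\sum_{j\in J}j,\qquad
c(\balpha)=\frac{|\QQ_J|\,c_*}{(2\pi)^{(\jmin+|J|)/2}(\det\Sigma)^{1/2}},
\end{gather*}
where $c_*=\beta_{\jmin}^{1/2}$ if $\jmin\ge1$ and $c_*=(1-e^{-\beta_0})^{1/2}$ if $\jmin=0$. These are the constants of \cite{MMP}. The main theorem there says that for fixed $J$ and $\balpha$, along feasible $n$, the count $\tilde p_n(\balpha)$ is asymptotic to
\[
\Phi_n(\balpha)=c(\balpha)\,n^{-b(J)}\exp\big(\sqrt n\,M(\balpha)-\beta_0\{\alpha_0\sqrt n\}\big).
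\]
The term with the fractional part is to be omitted if $0\notin J$. It is missing from the arXiv version of \cite{MMP}, but is needed to account for the rounding of $N_0$.

\begin{theorem}\label{thmMain}
For each $\kappa$ there is $c>0$ with the following property. Let $\balpha$ be $\kappa$-regular and $n$-feasible, with $r=d$ or, more generally, with $d\le c\sqrt r\log n$. Then for every $J$ with $4^d\le\sqrt n$,
\[
\tilde p_n(\balpha)=\Big(1+O\big(n^{-1/25}+e^{-c\sqrt n/4^d}\big)\Big)\Phi_n(\balpha).
\]
If $J=\{1,\dots,d\}$ and $4^d\le n$, then $\tilde p_n(\balpha)=(1+O(n^{-1/25}+4^d/n))\,\Phi_n(\balpha)$. The implied constants depend only on $\kappa$.
\end{theorem}

For fixed $J$ this is the theorem of \cite{MMP} with a power saving. Both ranges are optimal.

\begin{theorem}\label{thmSharp}
Fix $\kappa\ge3$ and let $d=d(n)\le\sqrt n/100$. Consider the statement that $\tilde p_n(\balpha)\sim\Phi_n(\balpha)$ uniformly over all $\kappa$-regular, $n$-feasible $\balpha$ with $r=d$.
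\begin{enumerate}
\item For $J=\{0,\dots,d\}$ it holds if and only if $4^d=o(\sqrt n)$.
\item For $J=\{1,\dots,d\}$ it holds if and only if $4^d=o(n)$.
\end{enumerate}
\end{theorem}

For these two sets $J$ put $s(\bN)=\sum_{j\in J}(-2)^j\bN\big(\binom xj\big)$. The next result describes the transition at $d=\frac14\log_2n$.

\begin{theorem}\label{thmWindow}
Fix $\kappa$, $A$ and $\eps>0$. Let $J=\{0,\dots,d\}$ with $3^d\le n^{1/2-\eps}$, let $\balpha$ be $\kappa$-regular and $n$-feasible with $r=d$, and let $s=s(\bN(\balpha,n))$. Then
\[
\frac{\tilde p_n(\balpha)}{\Phi_n(\balpha)}=\big(1+O(n^{-1/25})\big)\frac{2^{d+1}}{(2\pi\Sigma_{00}\sqrt n)^{1/2}}\sum_{y\equiv s\ (\mathrm{mod}\ 2^{d+1})}\exp\Big(-\frac{y^2}{2\Sigma_{00}\sqrt n}\Big)+O(n^{-A}).
\]
\end{theorem}

\subsection{Beyond the threshold}\label{secBeyond}

For larger $d$, roots of unity other than $-1$ give congruences like \eqref{eqParity}. We collect all of them in one series. Let $\sT g(k)=g(k+1)$ and $\ee(t)=e^{2\pi it}$. With $R=d+1$, put
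\[
F_m(z)=\prod_{q=1}^m(1-z^q),\qquad W=\{g:\Z\to\R\ :\ F_R(\sT)g=0\}.
\]
Then $W$ is a space of quasi-polynomials of dimension $D=R(R+1)/2$, and it contains $V$. Let $\cA$ be the lattice of integer-valued elements of $W$, so that $\cA_J=\cA\cap V$.

Let $Y_1,Y_2,\dots$ be independent geometric variables on $\{0,1,\dots\}$ with means $\eta_k=f^*(k/\sqrt n)$. Their variances are $\sigma_k^2=w(k/\sqrt n)$. Put $K=0$ if $0\in J$, and $K=\lfloor n^{1/4}\rfloor$ otherwise. For $g,h\in W$ define
\[
\fm(g)=\sum_{k>K}\eta_kg(k),\qquad\langle g,h\rangle=\sum_{k>K}\sigma_k^2g(k)h(k),\qquad \|g\|^2=\langle g,g\rangle .
\]
Let $\Pi$ be the orthogonal projection onto $V$, and write $g^\perp=g-\Pi g$. The \emph{singular series} of $\bN\in\NT$ is
\begin{equation}\label{eqSS}
\fS(\bN)=\sum_{a\in\cA/\cA_J}e^{-2\pi^2\|a^\perp\|^2}\,\ee\big(\bN(\Pi a)+\fm(a^\perp)\big)\prod_{k\le K}\E\,\ee\big(Y_ka^\perp(k)\big).
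\end{equation}
The zero class contributes $1$, and we will see that $\fS(\bN)\ge0$. If $0\in J$, the product is empty and $\fS$ is a theta series. Let $\fS^*$ be the sum of the absolute values of the terms of \eqref{eqSS}; it does not depend on $\bN$.

\begin{theorem}\label{thmGeneral}
For each $\kappa$ and $A\ge4$ there is $c>0$ with the following property. Let $J$ be arbitrary, let $\balpha$ be $\kappa$-regular, and suppose $d\le c\sqrt r\log n$. For $\bN\in\NT$ put $\delta_j=N_jn^{-(j+1)/2}-\alpha_j$ and $\Lambda=\sqrt n\,\bdelta^T\Sigma^{-1}\bdelta$. Then
\[
p(\bN)=\frac{c(\balpha)}{n^{b(J)}}\,e^{\sqrt n(M(\balpha)+\bbeta\cdot\bdelta)}\Big(\big(1+O(n^{-1/25})\big)e^{-\Lambda/2}\fS(\bN)+O(\mathcal E)\Big),
\]
where $\mathcal E=n^{-A}\fS^*$. If $d\le c\sqrt r\log n/\log\log n$, one may take $\mathcal E=\exp(-\log^An)$. In particular, for $n$-feasible $\balpha$,
\begin{equation}\label{eqAtMean}
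\tilde p_n(\balpha)/\Phi_n(\balpha)=\big(1+O(n^{-1/25})\big)\fS(\bN(\balpha,n))+O(\mathcal E).
\end{equation}
\end{theorem}

When $r=d$, the range of Theorem~\ref{thmGeneral} is $d\le c^2\log^2n$. If all powers up to $d$ are prescribed, then a constant factor further on there is nothing left to count.

\begin{theorem}\label{thmZero}
For each $\kappa$ there is $C$ such that $\tilde p_n(\balpha)=0$ whenever $n\ge C$, $J\supseteq\{1,\dots,d\}$, $\balpha$ is $\kappa$-regular and $d\ge C\sqrt r\log n$.
\end{theorem}

This is not explained by a lack of feasible vectors: Lemma~\ref{lemFeasible} constructs regular, $n$-feasible $\balpha$ for all $2\le d\le\sqrt n/100$.

\subsection{Remarks on Assumption~\ref{A1}}

In \cite{MMP} the polynomial $P$ is positive on $(0,\infty)$ and all $\beta_j$ are non-zero. The ratio in Assumption~\ref{A1} is then positive and continuous, with positive limits at $0$ and $\infty$, so a finite $\kappa$ exists. Some normalization of this kind is needed for a uniform statement, since any one profile can be written as $\bN(\balpha,n)$ with $n$ arbitrarily large.

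The polynomials $1+x^d$ and $x+x^d$, and all small $\ell^1$ perturbations of their coefficient vectors in $\R^J$, give regular vectors with $r=d$. Allowing $r<d$ lets us fix a shape and prescribe more and more of its moments. For example, take the Hardy--Ramanujan shape $P=\pi x/\sqrt6$ and $J=\{1,\dots,d\}$. Then the formula of \cite{MMP} holds for $d\le c\log n$ along feasible $n$, and the count vanishes for $d\ge C\log n$.

\subsection{Extensions}

For $J\supseteq\{1,\dots,d\}$ our results cover every $d$ outside one window, whose endpoints differ by a constant factor. We expect the few largest parts to make the profile non-Gaussian there, and we have no formula.

\begin{question}
What are the asymptotics of $\tilde p_n(\balpha)$ for $c\sqrt r\log n<d<C\sqrt r\log n$?
\end{question}

\subsection{Organization and notation}

Section~\ref{secEntropy} reduces the count to a probability, and Section~\ref{secAsymp} estimates the deterministic factors. Section~\ref{secCLT} proves the local central limit theorem and Theorem~\ref{thmGeneral}. Theorems~\ref{thmMain}--\ref{thmWindow} are deduced in Section~\ref{secSS}, and Theorem~\ref{thmZero} is proved in Section~\ref{secZero}.

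We write $L=\sqrt n$. Constants, implied or not, depend only on $\kappa$, $A$ and $\eps$, and $n$ is large in terms of these. The notation $x\lesssim y$ means $|x|\le(\log n)^{O(1)}y$. The space $W$ and its subspaces carry the norm $\|\cdot\|$, and their duals carry the dual norm. For a polynomial $U$, the sum of the absolute values of its coefficients is $\|U\|_1$.

\section{Maximum entropy distributions}\label{secEntropy}

Let $\mu$ be the law of the partition having $Y_k$ parts equal to $k$. This is a maximum entropy distribution of the kind used in \cite{Fristedt,MMP}; we take its parameters directly from the continuous problem. It gives $\lambda$ the mass $Z^{-1}\exp(-\sum_{x\in\lambda}P(x/L))$, where $Z=\prod_{k\ge1}(1-e^{-P(k/L)})^{-1}$. This mass is constant on $\cP(\bN)$, so
\begin{equation}\label{eqExact}
p(\bN)=Z\,e^{L\bbeta\cdot(\balpha+\bdelta)}\,\mu(\cP(\bN)).
\end{equation}
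Define a random functional on $W$ by $X(g)=\sum_kY_kg(k)$. Then $\mu(\cP(\bN))=\P(X|_V=\bN)$.

A geometric variable $Y$ with mean $\eta$ and variance $\sigma^2=\eta+\eta^2$ has $\E e^{tY}=(1-\eta(e^t-1))^{-1}$. Hence
\begin{align}
|\E\,\ee(tY)|&=(1+4\sigma^2\sin^2\pi t)^{-1/2}&&(t\in\R),\label{eqMod}\\
\log\E e^{tY}&=\eta t+\tfrac12\sigma^2t^2+O\big(\sigma^2(1+\sigma)|t|^3\big)&&(t\in\mathbb C,\ (1+\sigma)|t|\le\tfrac14).\label{eqCum}
\end{align}

We use three classical inequalities for a complex polynomial $U$ of degree at most $m$ (see \cite{BE}). Let $u_0=\max_{[0,\xi]}|U|$ and let $T_m$ be the Chebyshev polynomial.
\begin{itemize}
\item \emph{Markov:} $|U'|\le2m^2u_0/\xi$ on $[0,\xi]$. In particular the coefficient of $x^j$ in $U$ has modulus at most $(2m^2/\xi)^ju_0$.
\item \emph{Nikolskii:} $u_0^2\le(m+1)^2\xi^{-1}\int_0^\xi|U|^2$.
\item \emph{Chebyshev:} $|U(x)|\le u_0|T_m(2x/\xi-1)|$ for real $x\notin[0,\xi]$.
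\end{itemize}
If $\cosh\theta=e^{t/2}$ with $\theta\ge0$, then $\sqrt t\le\theta\le t/2+\sqrt t$ and $T_m(2e^t-1)=\cosh2m\theta$. Thus
\begin{equation}\label{eqCheb}
\tfrac12e^{2m\sqrt t}\le T_m(2e^t-1)\le e^{m(t+2\sqrt t)}\qquad(t\ge0).
\end{equation}

From now until Section~\ref{secOptimal} we assume the hypotheses of Theorem~\ref{thmGeneral}, with $c\le1$ small. Since $r\le d$, they imply $d\le\log^2n$, so powers of $d$ are absorbed by $\lesssim$. For the first form of $\mathcal E$ we put $\tau=2A\log n$, and for the second $\tau=(\log n)^{A+6}$. Define
\[
\xi_0^r=\frac{\log n}{100\kappa},\qquad\xi_1^r=\kappa\tau,\qquad v(x)=\max\{1,(x/\xi_1)^r\},
\]
and the integer intervals $I_0=(K,\xi_0L]$ and $I=(K,\xi_1L]$. Note that $1\le\xi_0\le\xi_1\lesssim1$. On $(0,\xi_0]$ we have $w\ge e^{-P}\ge n^{-1/100}$. For $x\ge\xi_1$ we have $P(x)\ge\tau v(x)$ and $v(x)\ge x/\xi_1$. As $\tau\ge8\log n$, it follows that
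\begin{equation}\label{eqTail}
\sum_{k>\xi_1L}(\eta_k+\sigma_k^2)\,n^{v(k/L)}\le e^{-\tau/2}.
\end{equation}

\begin{lemma}\label{lemGrowth}
If $\deg U\le d$ and $|U|\le1$ on $[0,\xi_0]$, then $|U(x)|\le n^{v(x)/100}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Write $x=\xi_0e^{u/r}$ with $u\ge0$, and let $u_1$ be the value of $u$ at $x=\xi_1$. Then $u\le u_1+\log v(x)$. By Chebyshev's inequality and \eqref{eqCheb},
\[
\log|U(x)|\le dr^{-1/2}(2u+1)\le dr^{-1/2}(2u_1+2)\,v(x).
\]
Here $u_1=\log(100\kappa^2\tau/\log n)$, which is $O(1)$ for the first choice of $\tau$ and $O(\log\log n)$ for the second. In both cases the claim follows when $c$ is small.
\end{proof}

\section{Asymptotics of $Z$, the mean and the covariance}\label{secAsymp}

Write $P(x)=x^{\jmin}P_1(x)=x^rP_2(1/x)$. On $[0,1]$ the polynomials $P_1$ and $P_2$ lie between $\kappa^{-1}$ and $\kappa$, so by Markov's inequality their first two derivatives are $\lesssim1$. This has two consequences.
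\begin{itemize}
\item[(P1)] On $(0,1]$, the functions $x^{\jmin}f^*$ and $x^{2\jmin}w$ are $\asymp1$ and have derivatives $\lesssim1$.
\item[(P2)] On $[1,\infty)$, we have $P'\lesssim P/x$ and $P''\lesssim P/x^2$. Hence $f^*$, $w$ and their derivatives are $\lesssim e^{-P/2}$.
\end{itemize}
The following Euler--Maclaurin estimate is proved in Appendix~\ref{secEM}.

\begin{lemma}\label{lemZ}
We have $Ze^{L\balpha\cdot\bbeta}=(1+O(n^{-1/3}))\,c_*(2\pi L)^{-\jmin/2}e^{LM(\balpha)}$.
\end{lemma}

For $Q\in V$ put $\tilde Q(x)=Q(Lx)$, $|Q|_\Sigma^2=L\int_0^\infty w\tilde Q^2$ and $\overline\bN(Q)=L\int_0^\infty f^*\tilde Q$. Thus $\overline N_j=\alpha_jL^{j+1}$, and $\sqrt\Lambda$ is the norm of $\bN-\overline\bN$ in the norm dual to $|\cdot|_\Sigma$.

\begin{lemma}\label{lemMoments}
Let $Q\in V$ with $|Q|_\Sigma=1$. Then $\tilde Q(x)\lesssim n^{-1/4}x^{\jmin}$ on $[0,1]$. Both $\|Q\|^2$ and $\Var X(Q)$ equal $1+O(n^{-1/5})$, and $\E X(Q)=\overline\bN(Q)+O(n^{-1/5})$.
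\end{lemma}

\begin{proof}
The first claim follows from (P1) and Nikolskii's inequality for $\tilde Q/x^{\jmin}$. The same inequality gives $\tilde Q\lesssim n^{-1/4+1/200}$ on $[0,\xi_0]$. By Markov's inequality and Lemma~\ref{lemGrowth}, both $|\tilde Q|$ and $|\tilde Q'|$ are at most $n^{-0.24+v/100}$ on $[0,\infty)$. We use the first claim, Markov's inequality and (P1) on $(0,1]$, and the last bound and (P2) on $[1,\infty)$. They show that $f^*\tilde Q$ and $w\tilde Q^2$ have total variation $O(n^{-1/5})$. Now $|\sum_{k\ge1}h(k/L)-L\int_0^\infty h|$ is at most the total variation of $h$, which gives the mean and variance. Finally $\sum_{k\le K}\sigma_k^2Q(k)^2\lesssim Kn^{-1/2}\le n^{-1/4}$.
\end{proof}

Put $\gamma_0=(2\pi)^{-|J|/2}/\covol(\cA_J)$. The monomials span a sublattice of index $|\QQ_J|$ in $\cA_J$, and their Gram matrix for $|\cdot|_\Sigma$ is $(L^{i+j+1}\Sigma_{ij})$. So \eqref{eqExact} and Lemmas~\ref{lemZ} and~\ref{lemMoments} give
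\begin{equation}\label{eqReduce}
p(\bN)=\big(1+O(n^{-1/6})\big)\frac{c(\balpha)}{n^{b(J)}}\,e^{L(M(\balpha)+\bbeta\cdot\bdelta)}\cdot\frac{\P(X|_V=\bN)}{\gamma_0}.
\end{equation}

Suppose that $\bN=\bN(\balpha,n)$. If $|Q|_\Sigma=1$, then $|(\bN-\overline\bN)(Q)|\le\|Q\|_1\lesssim n^{-1/4}$ by Markov's bound on the coefficients. The same bound gives $|\beta_j|\le\kappa(2d^2)^j$. Hence in this case
\begin{equation}\label{eqFloor}
\Lambda\lesssim n^{-1/2},\qquad L\,\bbeta\cdot\bdelta=-\beta_0\{\alpha_0L\}+O(n^{-1/3}).
\end{equation}

\section{The local CLT}\label{secCLT}

Let $X_I(g)=\sum_{k\in I}Y_kg(k)$. This random functional lies in the dual lattice $\cA^*$ of functionals on $W$ that are integral on $\cA$. Put
\[
\rho=n^{1/100},\qquad\gamma(y)=\frac{e^{-\|y\|^2/2}}{(2\pi)^{D/2}\covol(\cA)} .
\]

\begin{theorem}\label{thmLCLT}
For $y\in\cA^*$ with $\|y-\fm\|\le\rho$,
\[
\P(X_I=y)=\big(1+O(n^{-1/13})\big)\gamma(y-\fm).
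\]
The sums of $\P(X_I=y)$ and of $\gamma(y-\fm)$ over all other $y\in\cA^*$ are $O(e^{-\rho})$.
\end{theorem}

\subsection{Outline and preliminaries}

We apply Cram\'er's exponential tilting and then Fourier inversion on the torus $W/\cA$. The space $W$ is chosen so that this torus has a single major arc, the ball of radius $\rho$ about the origin. In this subsection we show that no one part size has much influence, which controls that ball. Section~\ref{secMinor} deals with the rest of the torus.

The extreme coefficients of $F_R$ are $\pm1$. So $g\in W$ is determined by any $D$ consecutive values, and lies in $\cA$ if these are integers. We can also write $g(k)=\sum_\zeta g_\zeta(k)\zeta^k$. Here $\zeta$ runs over the roots of unity of order at most $R$, of which there are at most $R^2$, and the $g_\zeta$ are polynomials of degree at most $d$.

\begin{lemma}\label{lemSep}
There is an absolute constant $C$ such that, if $g\in W$ and $I'$ is an interval of at least $CR^7$ integers, then
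\[
\sum_\zeta|g_\zeta(x)|\le CR^2\Big(\frac1{|I'|}\sum_{k\in I'}g(k)^2\Big)^{1/2}
\]
for all real $x$ within distance $|I'|/R^2$ of $I'$.
\end{lemma}

\begin{proof}
Let $u_\zeta$ be the maximum of $|g_\zeta|$ on the convex hull of $I'$. By Markov's inequality, $\sum_{I'}|g_\zeta|^2\ge c'|I'|R^{-2}u_\zeta^2$ for an absolute $c'>0$. For $\zeta\ne\zeta'$, the partial sums of $(\zeta\overline{\zeta'})^k$ are $O(R^2)$. The product $g_\zeta\overline{g_{\zeta'}}$ is a polynomial of degree less than $2R$, so its total variation on the hull is $O(Ru_\zeta u_{\zeta'})$. Partial summation and Cauchy--Schwarz give
\[
\sum_{k\in I'}g(k)^2\ge\big(c'|I'|R^{-4}-O(R^3)\big)\Big(\sum_\zeta u_\zeta\Big)^2 .
\]
This proves the bound on the hull. By Chebyshev's inequality, enlarging the interval costs a factor at most $T_d(1+4/R^2)=O(1)$.
\end{proof}

\begin{lemma}\label{lemLev}
Let $g\in W$ with $\|g\|\le1$. Then
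\begin{enumerate}
\item $\sum_\zeta|g_\zeta|\lesssim n^{-1/4}$ on $[0,L]$;
\item $|g(k)|\le n^{-0.24+v(k/L)/100}$ for all $k\ge0$;
\item $(1+\sigma_k)|g(k)|\le n^{-1/9}$ for all $k\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lemSep} to $(K,L]$, where $\sigma_k^2\ge e^{-\kappa}$. For (2), apply it to $I_0$, where $\sigma_k^2\ge n^{-1/100}$, and then apply Lemma~\ref{lemGrowth} to each $g_\zeta$. If $\jmin=0$ or $k\ge L$, then $\sigma_k=O(1)$ and (3) follows from (2). Otherwise $n^{1/4}<k<L$. By Assumption~\ref{A1} we then have $\sigma_i\asymp\sigma_k$ for $i\in[k,k+k/d]$, and Lemma~\ref{lemSep} on this interval gives $\sigma_k g(k)\lesssim k^{-1/2}\le n^{-1/8}$.
\end{proof}

Extend $X_I$ and $\fm$ linearly, and $\langle\cdot,\cdot\rangle$ bilinearly, to complex arguments. Let $h=h_1+ih_2$, where $h_1,h_2\in W$ have norm at most $7\rho$. Summing \eqref{eqCum} over $I$, and using Lemma~\ref{lemLev} and \eqref{eqTail}, we get
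\begin{equation}\label{eqMGF}
\log\E e^{X_I(h)}=\fm(h)+\tfrac12\langle h,h\rangle+O(n^{-1/13}),
\end{equation}
since $n^{-1/9}\rho^3\le n^{-1/13}$.

We also need crude bounds on our lattices.

\begin{lemma}\label{lemLattice}
Every non-zero $a\in\cA$ has $\|a\|\ge n^{0.23}$. Moreover $\covol(\cA)\le n^{O(R^3)}$, $\gamma_0^{-1}\le n^{O(R^2)}$ and $\sum_{y\in\cA^*}\gamma(y)\le2$.
\end{lemma}

\begin{proof}
A non-zero $a$ has $|a(k)|\ge1$ for some $0\le k<D$, so the first claim follows from Lemma~\ref{lemLev}(2). By the same bound and \eqref{eqTail}, $\|g\|^2\le2\sum_{k\in I}\sigma_k^2g(k)^2$ for all $g\in W$. Also $\sigma_k\le1/P(k/L)\le\kappa L^d$. So the monomials of $V$ have norm $n^{O(R)}$, which bounds $\gamma_0^{-1}$.

The elements $a_i$ with $a_i(k)=\mathbf 1_{k=i}$ for $0\le i,k<D$ form a basis of $\cA$. Since $F_R$ is self-reciprocal up to sign, $\sum_{k\ge0}a_i(k)z^k=U_i(z)/F_R(z)$, where $U_i$ is a truncation of $z^iF_R$. Therefore $|a_i(k)|\le2^R(k+1)^R$ and $\|a_i\|\le n^{O(R)}$, which bounds $\covol(\cA)$.

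By Poisson summation, $\sum_{\cA^*}\gamma(y)=\sum_{\cA}e^{-2\pi^2\|a\|^2}$. A packing argument shows that at most $(1+2t)^D$ points of $\cA$ have norm at most $tn^{0.23}$, so this sum is $1+o(1)$.
\end{proof}

Finally, let $\Gamma$ be a lattice of rank at most $D$, let $x_0$ lie in its span, and let $t,u>0$. Poisson summation shows, as in \cite{Banaszczyk}, that $\sum_{\Gamma+x_0}e^{-t\|x\|^2/2}\le2^{D/2}\sum_\Gamma e^{-t\|x\|^2}$. Hence
\begin{equation}\label{eqGaussTail}
\sum_{x\in\Gamma+x_0,\ \|x\|>u}e^{-t\|x\|^2}\le2^{D/2}e^{-tu^2/2}\sum_{x\in\Gamma}e^{-t\|x\|^2}.
\end{equation}

\subsection{Bounding the minor arcs: an inverse theorem}\label{secMinor}

The next lemma is trivial for sequences smaller than $2^{-R}$. The point is that polynomial smallness is enough.

\begin{lemma}\label{lemInverse}
There is an absolute constant $C$ such that the following holds for all $R\ge2$. Let $\epsilon$ be a real sequence on an interval $I'$ of at least $R^C$ integers, with $|\epsilon|\le R^{-C}$. If $F_R(\sT)\epsilon$ is an integer wherever it is defined, then $F_R(\sT)\epsilon=0$.
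\end{lemma}

\begin{proof}
Put $E=(2R)^4$ and choose $C$ so that $R^C\ge28E^5$. Say that a polynomial $U$ \emph{annihilates} $\epsilon$ if $U(\sT)\epsilon$ vanishes wherever it is defined. Equivalently, the functional $z^i\mapsto\epsilon(\min I'+i)$ vanishes on all multiples of $U$ of degree less than $|I'|$.

\emph{Step 1: multiples of $F_R$ with small coefficients.} A root of unity of order $q$ has multiplicity $\lfloor R/q\rfloor$ in $F_R$. So $F_R$ divides $\sum_{0\le k<E}t_kz^k$ as soon as
\[
\sum_{k\equiv i\ (\mathrm{mod}\ q)}t_kk^j=0\qquad(1\le q\le R,\ \ 0\le i<q,\ \ 0\le j<\lfloor R/q\rfloor).
\]
These are at most $R^2$ linear forms, and each takes at most $E^{R+1}$ values on $\{0,1\}^E$. Since $2^E>E^{R^2(R+1)}$, two vectors give the same values. Their difference yields a non-zero multiple $H$ of $F_R$, of degree less than $E$, with coefficients in $\{0,\pm1\}$. Dividing by a power of $z$, we may assume $H(0)\ne0$.

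For every $h\ge1$, the polynomial $F_R(z)$ divides $F_R(z^h)$, and hence $H(z^h)$, in $\Z[z]$. So $H(\sT^h)\epsilon$ is integer-valued. Its modulus is less than $1$, so $H(z^h)$ annihilates $\epsilon$.

\emph{Step 2: $F_E$ annihilates $\epsilon$.} Suppose $H_1$ and $H_2$ annihilate $\epsilon$ and $\deg H_1+\deg H_2\le|I'|$. Any multiple of $\gcd(H_1,H_2)$ of degree less than $|I'|$ can be written as $U_1H_1+U_2H_2$ with $\deg U_1<\deg H_2$, and then both terms have degree less than $|I'|$. So the gcd annihilates $\epsilon$. It follows that $G=\gcd\{H(z^h):1\le h\le E\}$ annihilates $\epsilon$.

Let $\zeta$ be a root of $G$ of multiplicity $\ell$. Then $\zeta\neq0$, and $H$ vanishes to order at least $\ell$ at each of $\zeta,\zeta^2,\dots,\zeta^E$. Since $\deg H<E$, these points are not distinct. So $\zeta$ is a root of unity, and its order $q$ satisfies $q\ell<E$. Therefore $G$ divides $F_E$.

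\emph{Step 3: descent.} Let $R<m\le E$ and suppose $F_m$ annihilates $\epsilon$. We show that $F_{m-1}$ does too, which will finish the proof. The sequence $t=F_{m-1}(\sT)\epsilon$ is integer-valued and has period $m$. So $t=B(\sT)\epsilon$ wherever the right side is defined, where
\[
B(z)=F_{m-1}(z)\Big(\frac1{7m^2}\sum_{0\le j<7m^2}z^{mj}\Big)^m .
\]
We claim that $|B|\le3m$ on the unit circle. Write $z=\zeta e^{i\theta}$ with $\zeta^m=1$ and $|\theta|\le\pi/m$. If $|\theta|\ge m^{-3}$, then $|1-z^m|\ge2/(\pi m^2)$. The average in the definition of $B$ then has modulus at most $1/2$, so $|B(z)|\le1$.

Suppose instead that $|\theta|<m^{-3}$, and let $q$ be the order of $\zeta$. For $j<m$ with $q\nmid j$ we have $|1-z^j|\le(1+1/m)|1-\zeta^j|$, and the product of these $|1-\zeta^j|$ is $q^{m/q}$. Each of the other $m/q-1$ factors of $F_{m-1}(z)$ has modulus at most $m^{-2}$. Thus $|B(z)|\le eq\le3m$, as claimed.

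So the coefficients of $B$ have modulus at most $3m$. As $\deg B\le8m^4$, we get $|t|\le27m^5R^{-C}<1$ at $m$ consecutive points. Hence $t=0$.
\end{proof}

\begin{cor}\label{corInverse}
If $g\in W$ and $\sum_{k\in I_0}\operatorname{dist}(g(k),\Z)^2\le n^{1/25}$, then there is $a\in\cA$ with $|g-a|<1/2$ on $I$.
\end{cor}

\begin{proof}
Let $\epsilon(k)$ be $g(k)$ minus a nearest integer. The number of $k\in I_0$ with $|\epsilon(k)|>R^{-C}$ is $\lesssim n^{1/25}$, so some interval $I'\subseteq I_0$ of length at least $n^{1/4}$ contains none of them. By Lemma~\ref{lemInverse}, $\epsilon$ agrees on $I'$ with some $h\in W$. Then $a=g-h$ is integral on $I'$, so $a\in\cA$.

Let $I''\supseteq I'$ be the largest subinterval of $I_0$ on which $h=\epsilon$. By Lemma~\ref{lemSep}, $h\lesssim n^{1/50-1/8}$ at the two integers adjacent to $I''$. Since $g-h$ is integral, $h=\epsilon$ there as well. Hence $I''=I_0$. Now Lemma~\ref{lemSep} on $I_0$ and Lemma~\ref{lemGrowth} give $h\lesssim n^{1/50-1/4+1/100}$ on $I$.
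\end{proof}

\subsection{Evaluating the integral}

\begin{proof}[Proof of Theorem~\ref{thmLCLT}]
Choose $h\in W$ with $(y-\fm)(g)=\langle h,g\rangle$ for all $g$, so that $\|h\|\le\rho$. By Fourier inversion,
\[
\P(X_I=y)=\frac1{\covol(\cA)}\int_{W/\cA}\varphi(g)\,dg,\qquad\varphi(g)=\E\,e^{(X_I-y)(h+2\pi ig)} .
\]
The ball $\|g\|\le\rho$ embeds in the torus by Lemma~\ref{lemLattice}. On this ball, \eqref{eqMGF} gives
\begin{equation}\label{eqBall}
\varphi(g)=\big(1+O(n^{-1/13})\big)e^{-\|h\|^2/2-2\pi^2\|g\|^2}.
\end{equation}
Since $D\lesssim1$, the ball contributes $(1+O(n^{-1/13}))\gamma(y-\fm)$.

Now let $g$ be at distance more than $\rho$ from $\cA$. Tilting $Y_k$ by $e^{h(k)Y_k}$ gives another geometric variable, whose variance $\tilde\sigma_k^2$ is at least $\frac12n^{-1/100}$ for $k\in I_0$. By \eqref{eqMod},
\[
|\varphi(g)|=\varphi(0)\prod_{k\in I}\big(1+4\tilde\sigma_k^2\sin^2\pi g(k)\big)^{-1/2}.
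\]
If the hypothesis of Corollary~\ref{corInverse} fails, the product is at most $\exp(-c'n^{3/100})$. If it holds, we may subtract an element of $\cA$ and assume that $|g|<1/2$ on $I$, while still $\|g\|>\rho$. Replacing $g$ by $\rho g/\|g\|$ then does not decrease any factor, so the product is $O(e^{-2\pi^2\rho^2})$ by \eqref{eqBall}. In both cases $\varphi(g)=O(e^{-\|h\|^2/2-\rho^2})$. As $\covol(\cA)\le n^{O(R^3)}$, the contribution of these $g$ is negligible.

For the last statement, let $g_1,\dots,g_D$ be an orthonormal basis of $W$. Chernoff's bound, with \eqref{eqMGF} at $\pm\rho D^{-1/2}g_i$, gives $\P(\|X_I-\fm\|>\rho)\le4De^{-\rho^2/2D}$. The Gaussian sum is bounded by \eqref{eqGaussTail} and Lemma~\ref{lemLattice}.
\end{proof}

\subsection{Summing out the extra statistics}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Let $\nu\in\NT$. Since $\cA/\cA_J$ is torsion-free, $\nu$ extends to some $y_0\in\cA^*$. Its extensions form a coset of the dual of the lattice $\cA^\perp=\{a^\perp:a\in\cA\}$. We have $y_0(a^\perp)\equiv-\nu(\Pi a)\pmod 1$ and $\covol(\cA)=\covol(\cA_J)\covol(\cA^\perp)$. So Poisson summation gives
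\[
\sum_{y\in\cA^*,\ y|_V=\nu}\gamma(y-\fm)=\gamma_0\,e^{-\|\nu-\fm|_V\|^2/2}\,\Theta(\nu),
\]
where
\[
\Theta(\nu)=\sum_{a\in\cA/\cA_J}e^{-2\pi^2\|a^\perp\|^2}\,\ee\big(\nu(\Pi a)+\fm(a^\perp)\big).
\]
In particular $\Theta\ge0$. The same identity with $\nu$ and $\fm$ replaced by $0$, together with Lemma~\ref{lemLattice}, shows that
\begin{equation}\label{eqThetaMax}
\fS^*\le\Theta^*:=\sum_{a\in\cA/\cA_J}e^{-2\pi^2\|a^\perp\|^2}\le2/\gamma_0\le\exp(O(\log^5n)).
\end{equation}
By Theorem~\ref{thmLCLT},
\begin{equation}\label{eqNu}
\P(X_I|_V=\nu)=\big(1+O(n^{-1/13})\big)\gamma_0\,e^{-\|\nu-\fm|_V\|^2/2}\,\Theta(\nu)+O(e^{-\rho}).
\end{equation}

Next we restore the small parts. Let $X_0(g)=\sum_{k\le K}Y_kg(k)$, and take $\nu=\bN-X_0|_V$. Since $-X_0(\Pi a)\equiv X_0(a^\perp)\pmod1$, we have $\E\,\Theta(\nu)=\fS(\bN)$.

If $Q\in V$ and $\|Q\|=1$, then $(1+\sigma_k)Q(k)\lesssim n^{-1/4}$ for $k\le K$, by Lemma~\ref{lemMoments} and (P1). So \eqref{eqCum} gives $\E\exp(\pm n^{1/9}(X_0-\E X_0)(Q))\le2$. Apply Chernoff's bound, at level $n^{-1/16}$, to an orthonormal basis of $V$. Outside an event of probability $O(\exp(-n^{1/25}))$, the restriction of $X_0-\E X_0$ to $V$ has norm at most $n^{-1/17}$. On $V$ we have
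\[
\nu-\fm=(\bN-\overline\bN)+(\overline\bN-\E X)-(X_0-\E X_0).
\]
So outside that event, Lemma~\ref{lemMoments} gives $\|\nu-\fm|_V\|=(1+O(n^{-1/5}))\sqrt\Lambda+O(n^{-1/17})$. If $\Lambda\le\rho^2$, the square of this is $\Lambda+O(n^{-1/25})$. If $\Lambda>\rho^2$, both $e^{-\Lambda/2}$ and the Gaussian factor in \eqref{eqNu} are at most $e^{-\rho^2/3}$. Averaging \eqref{eqNu} over $X_0$, and using $0\le\Theta\le\Theta^*$ and \eqref{eqThetaMax}, we get
\[
\gamma_0^{-1}\,\P\big((X_0+X_I)|_V=\bN\big)=\big(1+O(n^{-1/25})\big)e^{-\Lambda/2}\fS(\bN)+O(e^{-\rho/2}).
\]

The left side is therefore $O(\fS^*)$ for every $\bN$. The parts larger than $\xi_1L$ are independent of the others, and by \eqref{eqTail} they are absent with probability at least $1-e^{-\tau/2}$. Conditioning on them shows that the last display holds for $X$ in place of $X_0+X_I$, with additive error $O(e^{-\tau/2}\fS^*)$. This is $O(\mathcal E)$ for both choices of $\tau$, by \eqref{eqThetaMax}. The theorem now follows from \eqref{eqReduce} and \eqref{eqFloor}.
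\end{proof}

\section{The singular series}\label{secSS}

\subsection{Parity is the first obstruction}

Let $\chi(k)=(-1)^k$, and put
\[
Q_0(k)=\sum_{j=0}^d(-2)^j\binom kj,\qquad a_*=2^{-R}(\chi-Q_0).
\]
By the binomial theorem $a_*$ is integral for $k\ge0$, so $a_*\in\cA$. It encodes the congruence \eqref{eqParity}.

\begin{lemma}\label{lemShort}
Suppose that either $3^d\le n^{1/2-\eps}$, or $J=\{1,\dots,d\}$ and $2^d\le n^{0.51}$. One can discard non-zero classes of $\cA/\cA_J$, contributing $O(\exp(-n^{c'}))$ to $\fS^*$ in total for some $c'>0$, so that the following holds. Each remaining class $a$ has $|a^\perp|\le n^{-1/5}$ on $[0,L]$, and $a-ba_*$ is a polynomial for some $b\in\Z$. Distinct remaining classes have distinct $b$. If $J$ is $\{0,\dots,d\}$ or $\{1,\dots,d\}$, then $a$ is the class of $ba_*$.
\end{lemma}

\begin{proof}
We may assume $\eps\le1/100$, and in the second case we set $\eps=1/100$. By \eqref{eqGaussTail} and \eqref{eqThetaMax} we can discard the classes with $\|a^\perp\|>n^{\eps/10}$. Let $g=a^\perp$ for a remaining class. By Lemma~\ref{lemLev}(1),
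\begin{equation}\label{eqShort}
\sum_\zeta|g_\zeta|\lesssim n^{-1/4+\eps/10}\quad\text{on }[0,L].
\end{equation}

Let $B(z)=((1+z)(1-z)^3)^{\lceil R/3\rceil}$. The maximum of $|1+z||1-z|^3$ on the unit circle is $3^{3/2}$, so $\|B\|_1\lesssim3^{d/2}$. Since $B(\sT)$ kills $V$, we have $B(\sT)g=B(\sT)a\in\cA$. We show that this element is zero. In the first case, \eqref{eqShort} makes it less than $1$ in modulus at $D$ consecutive points, which suffices.

In the second case $\|B\|_1\le n^{0.41}$, so the same argument works if $|g|\le n^{-0.42}$ at $D+\deg B$ consecutive integers. If there is no such block, then at least $n^{0.04}$ positive integers $k\le n^{0.05}$ have $n^{-0.42}<|g(k)|<1/2$. For these $k$ we have $\sigma_k\asymp L/k\ge n^{0.45}$. By \eqref{eqMod}, the product in \eqref{eqSS} then has modulus at most $2^{-n^{0.04}}$. By \eqref{eqThetaMax} we can discard all such classes.

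Thus $g=g_1+\chi g_{-1}$, and $(1-\sT)^Ra=(1-\sT)^Rg=\chi b$, where $b=(1+\sT)^Rg_{-1}$ is an integer-valued polynomial. By \eqref{eqShort} and Markov's inequality,
\[
b(k+1)-b(k)\lesssim2^dn^{-3/4+\eps/10}\le n^{-1/5}\qquad(0\le k\le L/2).
\]
So $b$ is constant and $g_{-1}=2^{-R}b$. Hence $a-ba_*$ is a polynomial.

Suppose two remaining classes have the same $b$. Their difference is an integer-valued polynomial $q=\sum_{j\le d}q_jx^j$ with $|q^\perp|\le n^{-1/5}$ on $[0,L]$. For $j\notin J$, the number $q_j$ is also a coefficient of $q^\perp$, so $|q_j|\le n^{-1/5}(2d^2/L)^j$. On the other hand, $q$ is an integer combination of $1$ and the polynomials $\binom xi=\pm\frac xi\prod_{1\le l<i}(1-\frac xl)$ with $1\le i\le d$. So $\operatorname{lcm}(1,\dots,d)^jq_j\in\Z$. In the first case $\operatorname{lcm}(1,\dots,d)\le3^d\le Ln^{-\eps}$, the first inequality being Hanson's \cite{Hanson}. In the second case only $j=0$ occurs. Either way $q_j=0$, so $q\in\cA_J$ and the classes coincide.

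The last claim is clear for $J=\{0,\dots,d\}$. For $J=\{1,\dots,d\}$, the constant term of $a-ba_*$ is the integer $a(0)=g(0)$, which is zero by \eqref{eqShort}.
\end{proof}

When $J=\{1,\dots,d\}$ we use the following notation. Let $\omega=(1-\chi)/2$, so that $X(\omega)$ is the number of odd parts, and let $Q_1=(1-Q_0)/2\in\cA_J$. Since $\sigma_k\le\kappa L/k$, we have
\begin{equation}\label{eqOmega}
a_*=2^{-d}(Q_1-\omega),\qquad\|\omega\|=O(n^{3/8}),\qquad\Var X(\omega)=O(n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Since $d=O(\log n)$, the hypothesis of Theorem~\ref{thmGeneral} holds also when $r=d$. By \eqref{eqAtMean} with $A=4$, it is enough to bound $\fS^*-1$. Let $g=a^\perp$ for a class remaining in Lemma~\ref{lemShort}, with $b\ne0$.

Suppose $4^d\le\sqrt n$, so that $3^d\le n^{0.4}$. From $|(1-\sT)^Rg|=|b|$ we get $b^2\le2^R\sum_i\binom Rig(k+i)^2$. Summing over $L/2<k\le L-R$ gives $b^2L=O(4^d\|g\|^2)$. So the corresponding term of \eqref{eqSS} has modulus at most $\exp(-cb^2L/4^d)$. Summing over $b\ne0$ proves the first claim.

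Suppose $J=\{1,\dots,d\}$ and $2^d\le n^{0.51}$. Then $g=-b2^{-d}(\omega-\Pi\omega)$. By \eqref{eqOmega} and Lemma~\ref{lemMoments}, $\Pi\omega(k)=o(1)$ for $k=1,3$. For these $k$ we therefore have $|b|2^{-R}\le|g(k)|<1/2$, and also $\sigma_k\asymp L$. By \eqref{eqMod}, these two factors make the corresponding term of \eqref{eqSS}
\begin{equation}\label{eqTwoFactors}
O\big(4^d/(nb^2)\big).
\end{equation}
Summing over $b\neq0$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWindow}]
Let $\bN=\bN(\balpha,n)$. Here $K=0$, and the second form of $\mathcal E$ applies. By Lemma~\ref{lemShort} and Poisson summation, up to an error $O(\exp(-n^{c'}))$ the series $\fS(\bN)$ equals
\begin{equation}\label{eqOneDim}
\sum_{b\in\Z}e^{-2\pi^2b^2\|\chi^\perp\|^2/4^R}\,\ee\Big(\frac{b(u-s)}{2^R}\Big)
=\frac{2^R}{\sqrt{2\pi}\,\|\chi^\perp\|}\sum_{y\equiv s\ (\mathrm{mod}\ 2^R)}\exp\Big(-\frac{(y-u)^2}{2\|\chi^\perp\|^2}\Big),
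\end{equation}
where $u=\fm(\chi)+(\bN-\fm)(\Pi\chi)$.

If $h$ vanishes at infinity, then $|\sum_k(-1)^kh(k/L)|$ is at most the total variation of $h$. Apply this to $f^*$ and to $w\tilde Q$ for $Q\in V$, bounding the variation as in Lemma~\ref{lemMoments}. We find $\fm(\chi)\lesssim1$ and $\|\Pi\chi\|=O(n^{-1/5})$. With Lemma~\ref{lemMoments} and \eqref{eqFloor} this gives $u\lesssim1$. Comparing $\|\chi\|^2$ with its integral gives $\|\chi^\perp\|^2-\Sigma_{00}L\lesssim1$, and $\Sigma_{00}\asymp1$.

Now replace $u$ by $0$ and $\|\chi^\perp\|^2$ by $\Sigma_{00}L$ on the right of \eqref{eqOneDim}. Each term with $|y|\le n^{0.26}$ changes by a factor $1+O(n^{-1/5})$. The other terms total $O(\exp(-n^{0.01}))$, both before and after the change. The theorem follows from \eqref{eqAtMean}.
\end{proof}

\subsection{Optimality of the thresholds}\label{secOptimal}

We first show that every residue of $s(\bN)$ occurs for a regular feasible vector. The standing bound on $d$ is not assumed in the next lemma.

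\begin{lemma}\label{lemFeasible}
Let $J=\{\jmin,\dots,d\}$ with $\jmin\in\{0,1\}$ and $2\le d\le L/100$. Let $s$ be a multiple of $2^{\jmin}$. There is a $3$-regular, $n$-feasible $\balpha$ with $r=d$ such that $s(\bN(\balpha,n))\equiv s\pmod{2^{d+1}}$ and $\|P-x^{\jmin}-x^d\|_1=O(L^{-\jmin-1})$.
\end{lemma}

\begin{proof}
Every $P\in V$ with $\|P-x^{\jmin}-x^d\|_1\le1/2$ gives a $3$-regular vector with $r=d$, and has $w\ge e^{-3}$ on $(0,1]$. We start from $P=x^{\jmin}+x^d$ and fix $N_j=L^{j+1}\alpha_j$ for $j=\jmin,\dots,d$ in turn. Step $j$ will move $P$ by at most
\[
t_j=50(j+1)^2\,36^j\,j!\,L^{-j-1}
\]
in the norm $\|\cdot\|_1$. Since $d\le L/100$, we have $\sum_jt_j=O(L^{-\jmin-1})$.

The number $\bN(\binom xj)$ is $N_j/j!$ plus a combination of the earlier $N_i$. So we can choose a target $N_j$, within $j!$ of its current value, that makes $\bN(\binom xj)$ an integer of either parity. Choose the parity for which $\sum_{\jmin\le i\le j}(-2)^i\bN(\binom xi)\equiv s\pmod{2^{j+1}}$.

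For $U=\sum_{i=\jmin}^jU_ix^i$ with $\|U\|_1\le t_j$, consider the convex function
\[
\Psi(U)=\sum_{i=\jmin}^jU_iN_iL^{-i-1}-\int_0^\infty\log(1-e^{-P-U})\,dx .
\]
Its derivative at $0$ in the direction $U$ has modulus at most $j!L^{-j-1}\|U\|_1$. Its second derivative in that direction is at least $e^{-3}\int_0^1U^2$ throughout the ball. The Legendre polynomial of degree $i$ for $[0,1]$ has $\|\cdot\|_1$ norm at most $6^i$ and squared $L^2$ norm $1/(2i+1)$. Expanding $U$ in these polynomials gives $\|U\|_1^2\le(j+1)^236^j\int_0^1U^2$. Hence $\Psi(U)>\Psi(0)$ when $\|U\|_1=t_j$, and $\Psi$ has a critical point $U$ inside the ball. Replacing $P$ by $P+U$ attains the targets $N_i$ for all $i\le j$.

After step $d$ we have $\bN\in\NT$, because the $\binom xj$ with $j\in J$ form a basis of $\cA_J$. In particular the $N_j$ are integers, so $\bN=\bN(\balpha,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
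Sufficiency is Theorem~\ref{thmMain}. For necessity we pass to a subsequence on which, for some $\eps>0$, we have $4^d\ge\eps\sqrt n$ in case (1) and $4^d\ge\eps n$ in case (2). We take $\balpha$ from Lemma~\ref{lemFeasible}, with $s$ chosen below, and put $\bN=\bN(\balpha,n)$. The estimates of the previous sections apply whenever $d=O(\log n)$.

\emph{Case (1) with $2^d\le n^{0.3}$.} Take $s=0$. By Poisson summation, the main term in Theorem~\ref{thmWindow} equals $\sum_b\exp(-2\pi^2b^2\Sigma_{00}L/4^R)$. This exceeds $1$ by at least a positive constant.

\emph{Case (2) with $2^d\le n^{0.51}$.} We claim that
\begin{equation}\label{eqOdd}
\fS(\bN)=2^d\,\P\big(X(\omega)\equiv-s/2\ (\mathrm{mod}\ 2^d)\big)+o(1).
\end{equation}
Let $a=ba_*$ with $|b|\le n^{0.05}$. The variable $(X-X_0-\fm)(a^\perp)$ has mean zero and variance $\|a^\perp\|^2\le1$. So the term of \eqref{eqSS} for $a$ is $\E\,\ee(\bN(\Pi a)+X(a^\perp))+O(\|a^\perp\|)$. By \eqref{eqOmega},
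\[
\bN(\Pi a)+X(a^\perp)=b2^{-d}\big(\bN(Q_1)-X(\omega)+(X-\bN)(\Pi\omega)\big).
\]
Here $\bN(Q_1)\equiv-s/2\pmod{2^d}$. By Lemma~\ref{lemMoments}, $(X-\bN)(\Pi\omega)$ has $L^2$ norm $O(n^{3/8})$. Hence the term is
\[
\E\,\ee\big(-b2^{-d}(s/2+X(\omega))\big)+O(|b|n^{-1/8}).
\]
These errors sum to $o(1)$. The other classes contribute $o(1)$, by Lemma~\ref{lemShort} and \eqref{eqTwoFactors}. By \eqref{eqMod}, the bound \eqref{eqTwoFactors} also holds for $\E\,\ee(b2^{-d}X(\omega))$ when $0<|b|\le2^{d-1}$. Fourier inversion modulo $2^d$ now gives \eqref{eqOdd}.

Let $\mu^0$ be the measure corresponding to $x+x^d$. By \eqref{eqMod} and \eqref{eqOmega}, under $\mu^0$ we have
\[
|\E\,\ee(2^{-d}X(\omega))|\ge\exp\big(-2\pi^24^{-d}\Var X(\omega)\big)\ge2c'
\]
for a constant $c'>0$. So some residue of $X(\omega)$ modulo $2^d$ has $\mu^0$-probability at least $(1+c')2^{-d}$. Choose $s$ so that $-s/2$ is this residue. The ratio $P/(x+x^d)$ is $1+O(L^{-2})$ on $(0,\infty)$, so the relative entropy of $\mu$ with respect to $\mu^0$ is $O(L^{-3})$. By Pinsker's inequality their total variation distance is $O(n^{-3/4})=o(2^{-d})$. Thus $\fS(\bN)\ge1+c'-o(1)$, and the formula fails by \eqref{eqAtMean}.

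\emph{Larger $d$.} Take $s=2^d$. By \eqref{eqParity}, a partition with profile $\bN$ has $|X(\chi)|\ge2^d$ in case (1), and $X(\omega)\ge2^{d-1}$ in case (2). It has $O(n)$ parts, so $p(\bN)=0$ if $2^d>n^2$. Otherwise $d=O(\log n)$, and we use \eqref{eqCum}. In case (1) it gives $\E\exp(\pm n^{-1/4}X(\chi))=O(1)$. In case (2) it gives $\E\exp(c'X(\omega)/L)\le n^{O(1)}$ for small $c'>0$. In both cases $\P(X|_V=\bN)\le\exp(-n^{1/200})$. By \eqref{eqReduce} and Lemma~\ref{lemLattice}, $\tilde p_n(\balpha)=o(\Phi_n(\balpha))$.
\end{proof}

\section{Profiles with no partitions}\label{secZero}

The idea is that the lower moments force all parts to be small, while the higher moments require a large part.

\begin{proof}[Proof of Theorem~\ref{thmZero}]
Suppose $\lambda$ has profile $\bN(\balpha,n)$, and let $y$ run over its parts divided by $L$. Put $\ell=\lceil r/2\rceil$, and let $B\ge1$ be a constant to be chosen. Consider $U(x)=T_m(2x/\xi-1)$ with $\xi\ge1$ and $m\le\lceil B\sqrt r\log n\rceil$. If $C\ge4B$, then $x^\ell U\in V$. The coefficients of $U$ alternate in sign, and $|\sum_yy^j-L\alpha_j|\le L^{-j}$ for $j\in J$. So for large $n$,
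\begin{equation}\label{eqQuad}
\Big|\sum_yy^\ell U(y)-L\int_0^\infty x^\ell Uf^*\,dx\Big|\le L^{-\ell}\,T_m(1+2/L)\le L^{-\ell}e^{2m/\sqrt L}\le\frac1r .
\end{equation}
We have $f^*\le\kappa/x$ on $(0,1]$ and $f^*=O(e^{-x^r/\kappa})$ on $[1,\infty)$. Also $\int_1^\infty x^\ell e^{-x^r/2\kappa}dx=O(1/r)$. Hence $\int_0^\infty x^\ell f^*=O(1/r)$, and the case $m=0$ of \eqref{eqQuad} gives $\sum_yy^\ell=O(L/r)$.

First take $\xi^r=\log n$ and $m=\lceil\sqrt r\log n\rceil$. For $x=\xi e^{u/r}$ with $u\ge0$, \eqref{eqCheb} gives $\frac12n^{2\sqrt u}\le U(x)\le n^{2u+4\sqrt u}$, while $e^{-x^r/2\kappa}=n^{-e^u/2\kappa}$. So the integral in \eqref{eqQuad} is at most $n^{O(1)}$. Since $U\ge-1$ on $[0,\infty)$, every $y\ge\xi$ satisfies $U(y)\le n^{O(1)}$, and therefore has $u=O(1)$. Thus there is $C_1=C_1(\kappa)\ge1$ such that $y^r\le C_1\log n$ for all $y$.

Now take $\xi^r=C_1\log n$ and $m=\lceil B\sqrt r\log n\rceil$. Then $|U(y)|\le1$ for all $y$, so the sum in \eqref{eqQuad} is $O(L/r)$. The range $x\le\xi$ contributes $O(1/r)$ to the integral, and the integrand is positive beyond it. The interval $\xi e^{1/r}\le x\le\xi e^{2/r}$ has length at least $1/r$, and on it $U\ge\frac12n^{2B}$ and $f^*\ge n^{-e^2\kappa C_1}$. So \eqref{eqQuad} implies $n^{2B-e^2\kappa C_1}=O(1)$. With $B=4\kappa C_1$ this is false for large $n$.
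\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemZ}}\label{secEM}

We remove the singularity at the origin by setting
\[
h(x)=-\log(1-e^{-P(x)})+\jmin\log(1-e^{-x}).
\]
The function $\psi(t)=\log((1-e^{-t})/t)$ is smooth on $[0,\infty)$, and $h=-\log P_1-\psi(P)+\jmin\psi(x)$. So $h(0)=-2\log c_*$, and $h''\lesssim1$ on $[0,1]$. By (P2), $h''\lesssim x^{-2}$ on $[1,\infty)$. The Euler--Maclaurin formula gives
\[
\sum_{k\ge1}h(k/L)=L\int_0^\infty h-\frac{h(0)}2+O\Big(\frac1L\int_0^\infty|h''|\Big)=L\int_0^\infty h+\log c_*+O(n^{-1/3}).
\]
The classical estimate for Euler's product \cite{HR} reads
\[
-\sum_{k\ge1}\log(1-e^{-k/L})=-L\int_0^\infty\log(1-e^{-x})\,dx-\tfrac12\log(2\pi L)+O(1/L).
\]
Adding $\jmin$ times this to the previous display, we obtain
\[
\log Z=-L\int_0^\infty\log(1-e^{-P})\,dx-\frac{\jmin}2\log(2\pi L)+\log c_*+O(n^{-1/3}).
\]
By the definition of $M(\balpha)$, this is the lemma. \qed

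\end{document}
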